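\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqbar}{\overline{\mathbb{F}}_q}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Ksep}{K^{\mathrm{sep}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
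\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Counting integral torsion points for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a Drinfeld module of generic characteristic in normal form over a global function field $K$, and let $\beta\in K$ be a nontorsion point. We show that at most $C(1+\deg S/\hhat_\Phi(\beta))$ torsion points are $S$-integral with respect to $\beta$, where $C$ depends only on $K$ and on the rank. Nothing is assumed about the reduction or the endomorphisms of $\Phi$. We also determine the optimal coefficient of $\deg S$ for every $\Phi$ and $\beta$. This gives uniform and sharp quantitative forms of Ih's conjecture for Drinfeld modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $S$ be a finite set of places of $k$ which includes the archimedean ones. The following problem is due to Ih (see \cite{BIR}).

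\begin{conjecture}
\label{Ih}
If $\varphi\in k(z)$ has degree at least $2$ and $\beta\in\mathbb{P}^1(k)$ has infinite orbit under $\varphi$, then the preperiodic points of $\varphi$ which are $S$-integral with respect to $\beta$ form a finite set.
\end{conjecture}

Baker, Ih and Rumely \cite{BIR} settled the cases coming from $\mathbb{G}_m$ and from elliptic curves, and Yap \cite{Yap} obtained results for these groups which are uniform in $\beta$. Over function fields, Petsche \cite{Petsche} bounded the number of $S$-integral torsion points on an elliptic curve. De Jong, Looper and Shokrieh \cite{JLS} proved a qualitative analogue for the prime-to-$p$ torsion of abelian varieties over global function fields.

Now let $q$ be a power of a prime $p$, and let $K$ be a finite extension of $\Fq(t)$. A Drinfeld module $\Phi$ of rank $r\ge1$ over $K$, of generic characteristic and in \emph{normal form}, is given by
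$$\Phi_t(x)=\sum_{i=0}^r a_ix^{q^i},\qquad a_i\in K,\quad a_0=t,\quad a_r=1 .$$
For a nontorsion point $\beta\in K$ and a finite set $S$ of places of $K$, let $N(\Phi,\beta,S)$ be the number of torsion points in $\Ksep$ which are $S$-integral with respect to $\beta$. Ghioca \cite[Theorem~1.3]{Ghioca} proved that this number is finite if $\Phi$ has good reduction at all finite places and has no complex multiplication. His proof uses equidistribution and linear forms in Drinfeld logarithms, and no bound is given. For integral points in finitely generated submodules, see \cite{GT,CG}.

Our first result removes both hypotheses and gives a bound which is uniform in $\Phi$, $\beta$ and $S$. We write $\deg S=\sum_{v\in S}\deg v$. The canonical height $\hhat_\Phi$ is normalized relative to $K$ (see Section~\ref{note}).

\begin{thm}
\label{uniform}
There is a constant $C=C(K,r)$ with the following property. For every Drinfeld module $\Phi$ of rank $r$ in normal form over $K$, every nontorsion point $\beta\in K$ and every finite set $S$ of places of $K$,
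$$N(\Phi,\beta,S)\le C\left(1+\frac{\deg S}{\hhat_\Phi(\beta)}\right).$$
Moreover, the points being counted form at most $\#S+C$ Galois orbits.
\end{thm}

We will see that $\hhat_\Phi(\beta)$ has a positive lower bound depending only on $K$ and $r$, so that $N(\Phi,\beta,S)\ll_{K,r}1+\deg S$. For modules which are not in normal form, see Remark~\ref{nonmonic}. Linear growth in $\deg S$ is best possible, and the next result gives the exact coefficient.

\begin{thm}
\label{sharp}
Let $\Phi$, $\beta$ and $S$ be as in Theorem~\ref{uniform}, and let $f\ge0$ be the largest integer such that $\beta,a_0,\dots,a_r\in K^{p^f}$. For each $\epsilon>0$ we have
$$N(\Phi,\beta,S)\le(1+\epsilon)\frac{p^f\deg S}{\hhat_\Phi(\beta)}+C',$$
where $C'$ depends only on $K$, $\Phi$ and $\epsilon$. Furthermore,
$$\limsup_{\deg S\to\infty}\frac{N(\Phi,\beta,S)}{\deg S}=\frac{p^f}{\hhat_\Phi(\beta)}.$$
If $K/\Fq(t)$ is separable (so that $f=0$) and $\Phi$ has good reduction at all finite places, then $C'$ depends only on $K$, $r$ and $\epsilon$.
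\end{thm}

Ghioca deduced his theorem from a limit formula for the canonical height \cite[Theorem~1.4]{Ghioca}, conjectured in \cite{GT}. We prove that formula without his two hypotheses, and with a uniform rate of convergence. We denote by $\OO(\gamma)$ the Galois orbit of $\gamma$ over $K$.

\begin{thm}
\label{rate}
Let $\Phi$, $\beta$ and $S$ be as in Theorem~\ref{uniform}. If $\gamma\ne0$ is a torsion point of degree $D$ over $K$, then
$$\sum_{v\in S}\Bigl|\frac1D\sum_{x\in\OO(\gamma)}\log|\beta-x|_v-\hhat_{\Phi,v}(\beta)\Bigr|\ll_{K,r}\hhat_\Phi(\beta)\frac{\log 2D}{\sqrt D}+\frac{\deg S}{D}.$$
\end{thm}

Counted with multiplicity, $\beta$ meets $\OO(\gamma)$ in about $D\hhat_\Phi(\beta)$ points. Our main task is to bound these multiplicities at all places at once. We do not use linear forms in logarithms. Instead we construct an additive differential operator of small degree which kills a given torsion module but does not kill $\beta-\gamma$. Bounding orders of contact by determinants of hyperderivatives and Frobenius powers is in the spirit of St\"ohr and Voloch \cite{SV}, and our module of operators is related to Maurischat's prolongations \cite{Maurischat}.

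For uniformity in $\Phi$ we also need lower bounds for $\hhat_\Phi(\beta)$ and for the degrees of torsion points. Ingram \cite{Ingram1,Ingram2} proved height and torsion bounds which depend on the bad reduction of $\Phi$. We prove the versions we need by adapting the method of Hindry and Silverman \cite{HS} and applying an $abc$ argument to points of small height. The latter idea is used by Looper \cite{Looper}; see also \cite{LY} for abelian varieties over function fields of characteristic $0$.

Section~\ref{note} contains the notation and the basic estimates. Section~\ref{prelim} contains the differential operator, the two lower bounds, and a result on Galois orbits. The theorems above are proved in Section~\ref{main}.

\section{Generalities}
\label{note}

\subsection{Drinfeld modules and torsion points}
Let $A=\Fq[t]$ and $G=\Gal(\Ksep/K)$; the group $G$ also acts on $\Kbar$. Throughout, $\Phi$ has rank $r$ and is in normal form over $K$, and $\Kbar$ is an $A$-module through $\Phi$. For $0\ne Q\in A$, the kernel $\Phi[Q]$ of $\Phi_Q$ lies in $\Ksep$ and is isomorphic to $(A/Q)^r$ (see \cite{Goss}). The \emph{order} of a torsion point is the monic generator of its annihilator. The letter $\fp$ denotes a monic prime of $A$. We write $y^+=\max\{y,0\}$. \emph{Implied constants depend only on $K$ and $r$}, unless we indicate a further dependence.

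\subsection{Places of $K$}
Let $\Omega_K$ be the set of places of $K$. For $v\in\Omega_K$, let $\deg v$ be the degree of its residue field over $\Fq$. We put $\log|x|_v=-\deg v\cdot\ord_v(x)$ and fix an extension of $|\cdot|_v$ to $\Kbar$. The place $v$ is \emph{infinite} if $|t|_v>1$, and \emph{finite} otherwise.

We also call a pair $w=(v,\sigma)\in\Omega_K\times G$ a place, and we set $|x|_w=|\sigma x|_v$. Any quantity attached to $v$, such as its degree, is also attached to $w$. Let $I_w\subset G$ be the inertia group of $|\cdot|_w$, and let $B_w(s)=\{x\in\Kbar:|x|_w\le s\}$. The symbol $\int$ without limits means summation over $v$ combined with integration over $\sigma$ for the Haar probability measure. Thus $h(x)=\int\log^+|x|_w$ is the Weil height, and the product formula says that $\int\log|x|_w=0$ for $x\neq0$.

\subsection{$S$-integrality}
A point $\gamma\in\Ksep$ is \emph{$S$-integral with respect to} $\beta\in K$ if the following holds for all $v\notin S$ and all $x\in\OO(\gamma)$: we have $|\beta-x|_v\ge1$ when $|\beta|_v\le1$, and $|x|_v\le1$ when $|\beta|_v>1$.

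\subsection{Reduction and canonical heights}
Put
$$c_v=\log\max_{0\le i\le r}|a_i|_v,\qquad H=\sum_vc_v\ge[K:\Fq(t)].$$
We call $v$ \emph{good} if $c_v=0$ and \emph{bad} otherwise. The infinite places are bad, and $\deg v\le c_v$ at each bad place. The \emph{weight} of a set $\cW$ of places is $\wt(\cW)=\int_\cW c_w$.

The local canonical height is $\hhat_w(x)=\hhat_{\Phi,w}(x)=\lim_n q^{-rn}\log^+|\Phi_{t^n}(x)|_w$, and the global one is $\hhat(x)=\hhat_\Phi(x)=\int\hhat_w(x)$ (see \cite{Denis,Poonen}). They vanish on torsion points. We have
$$\hhat_w(x\pm y)\le\max\{\hhat_w(x),\hhat_w(y)\},\qquad \hhat_w(\Phi_t(x))=q^r\hhat_w(x),$$
and hence $\hhat_w(\Phi_a(x))\le q^{r\deg a}\hhat_w(x)$. If $\log|x|_w>c_w$, then $|\Phi_t(x)|_w=|x|_w^{q^r}$. Otherwise $\log|\Phi_t(x)|_w\le q^rc_w$. Therefore
\begin{equation}
\label{local height}
\max\{\hhat_w(x),c_w\}=\max\{\log|x|_w,c_w\}.
\end{equation}
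In particular $\bigl|\hhat_w(x)-\log^+|x|_w\bigr|\le c_w$ and $|\hhat-h|\le H$.

By the Newton polygon, an additive polynomial $\sum b_ix^{q^i}$ maps $B_w(s)$ onto $B_w(\max_i|b_i|_ws^{q^i})$. Put $\varrho_w=\exp(-c_w/q^r)$.

\begin{lemma}
\label{cover}
Let $w$ be bad. Then $\Phi[t]\not\subset B_w(1)$, and every $x$ with $\hhat_w(x)\le q^{-2r}c_w$ lies in $\Phi[t^2]+B_w(\varrho_w)$.
\end{lemma}

\begin{proof}
The polynomial $\Phi_t$ is monic, and $\log|a_i|_w=c_w>0$ for some $i<r$. This gives the first claim. It also shows that $\Phi_t(B_w(\varrho_w))\supset B_w(1)$ and $\Phi_t(B_w(1))=B_w(\exp c_w)$. The last ball contains $\Phi_{t^2}(x)$ by \eqref{local height}.
\end{proof}

\subsection{Points of small canonical height}
\label{small}
We use an elementary form of the regularized energy of Favre and Rivera-Letelier \cite{FRL}. Given an integer $j\ge1$, put
\begin{gather*}
\rho_w=\exp(-jc_w),\qquad \eta_w=\sup_{y\in B_w(\rho_w)}\hhat_w(y),\qquad \mu_w(x)=\log^+\frac{\rho_w}{|x|_w},\\
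\kappa_w(x)=\max\{\hhat_w(x),\eta_w\}-\log\max\{|x|_w,\rho_w\}.
\end{gather*}
On $B_w(1)$ we have $|\Phi_t(y)|_w\le\exp(c_w)|y|_w$, so $\Phi_{t^j}$ maps $B_w(\rho_w)$ into $B_w(1)$. Hence $\eta_w\le q^{-rj}c_w$ and $\kappa_w(0)\le(j+1)c_w$. For $x\ne0$,
\begin{equation}
\label{kappa mu}
\kappa_w(x)+\mu_w(x)=\max\{\hhat_w(x),\eta_w\}-\log|x|_w .
\end{equation}
We say that a finite additive group $X\subset\Ksep$ is \emph{sparse at} a bad place $w$ if
$$X\subset\Phi[t^2]+B_w(\varrho_w)\qquad\text{and}\qquad\Phi[t^2]\not\subset X+B_w(1).$$
By Lemma~\ref{cover}, this holds whenever $X\subset B_w(\varrho_w)$.

\begin{lemma}
\label{positive}
The kernel $\kappa_w(x-y)$ is positive semidefinite. If $X$ is sparse at $w$, then $\sum_{x,y\in X}\kappa_w(x-y)\ge(\#X)^2c_w/(2q^{3r})$.
\end{lemma}

\begin{proof}
We drop the index $w$. Let $W=\Phi[t^n]$. For $B=B(s)$ put
$$\psi_{n,s}(x)=1_B(x)-\frac1{\#W}\sum_{y\in W}1_B(x-y)=1_B(x)-\frac{1_{B+W}(x)}{[B+W:B]}.$$
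Then $\int_\rho^\infty\psi_{n,s}(x)\,ds/s=q^{-rn}\log L_n-\log\max\{|x|,\rho\}$, where
$$L_n=\prod_{y\in W}\max\{|x-y|,\rho\}=\sup_{|z|\le\rho}|\Phi_{t^n}(x+z)|\ge|t|^n\rho .$$
So $\log L_n=\log^+L_n+O_{w,\Phi,j}(n)$. Also $\log^+L_n$ is within $c$ of
$$q^{rn}\sup_{|z|\le\rho}\hhat_w(x+z)=q^{rn}\max\{\hhat_w(x),\eta\}.$$
Therefore $\kappa(x)=\lim_n\int_\rho^\infty\psi_{n,s}(x)\,ds/s$.

The kernel $\psi_{n,s}(x-y)$ is positive semidefinite, by the Cauchy--Schwarz inequality applied to the cosets of $B$ inside each coset of $B+W$. This proves the first claim.

The mean of $\psi_{n,s}$ over $X$ is $[X+B:B]^{-1}-[X+W+B:B]^{-1}\ge0$. Suppose $X$ is sparse, $n\ge2$ and $\varrho\le s\le1$. Then the first index is at most $q^{2r}$ and the second is at least twice the first, so the mean is at least $1/(2q^{2r})$. Since $\rho\le\varrho$, the second claim follows by integration.
\end{proof}

Let $X\subset\Ksep$ be a finite set with $\hhat(x-y)\le\xi$ for all $x,y\in X$. By \eqref{kappa mu} and the product formula,
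\begin{equation}
\label{energy}
\int\sum_{x,y\in X}\kappa_w(x-y)+\int\sum_{x\ne y}\mu_w(x-y)\le\#X\,(j+1)H+(\#X)^2(\xi+q^{-rj}H).
\end{equation}
Both integrands are nonnegative. If $X$ is a group, we take $j=1+\lceil\log_q\#X\rceil$ and deduce from Lemma~\ref{positive} that
\begin{equation}
\label{sparse}
\wt\{w: X\text{ is sparse at }w\}\ll H(\#X)^{-1/2}+\max_{x\in X}\hhat(x).
\end{equation}

\subsection{Hyperderivatives}
Write $t=u^{p^e}$ with $u\in K\setminus K^p$, so that $K/\Fq(u)$ is separable. By Hensel's lemma there is a unique $\Fq$-algebra homomorphism
$$\cD:\Ksep\to\Ksep[[Y]],\qquad \cD(x)=\sum_{i\ge0}\partial_i(x)Y^i,$$
with $\partial_0=\mathrm{id}$ and $\cD(u)=u+Y$. It commutes with $G$, and $\cD(t)=t+Y^{p^e}$. The kernel of the derivation $\partial_1$ on $K$ is $K^p$.

\begin{lemma}
\label{derivatives}
Let $k\ge1$. There are numbers $\ell_v\ge0$, almost all zero and depending only on $K$ and $k$, such that for $0\le i\le k$ and $x\in\Ksep$:
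\begin{itemize}
\item[(a)] if $K(x)/K$ is tame at $w$, then $\log|\partial_ix|_w\le\log|x|_w+k(\ell_w+\deg w)$;
\item[(b)] if $K(x)/K$ is unramified at $w$, then $\log^+|\partial_ix|_w\le(k+1)\log^+|x|_w+k\ell_w$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $w=(v,1)$. Choose a uniformizer $\pi\in K\Fqbar$ at $v$, and put $\ell_v=\max_{i\le k}\log^+|\partial_i\pi|_v$. For almost all $v$ we can take $\pi\in u+\Fqbar$, and then $\ell_v=0$. A tame element has an expansion $x=\sum b_n\pi^{n/m}$ with $b_n\in\Fqbar$ and $p\nmid m$. Since $\pi$ is a separating element, the uniqueness in Hensel's lemma gives $\cD(x)=\sum b_n\pi^{n/m}(\cD(\pi)/\pi)^{n/m}$. This proves (a).

In (b), if $|x|_w\le1$ we use $\cD(x)=\sum_{n\ge0}b_n\cD(\pi)^n$. Otherwise $\deg w\le\log|x|_w$, and we use (a).
\end{proof}

\section{Preliminary results on torsion points}
\label{prelim}

\subsection{Local estimates}
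For nonconstant $Q\in A$ put
$$\nu_w(Q)=2c_w\deg Q+\log^+|Q|_w^{-1},\qquad\text{so that}\quad\int\nu_w(Q)\le3H\deg Q.$$

\begin{lemma}
\label{torsion local}
Let $0\ne x\in\Phi[Q]$. Then
\begin{itemize}
\item[(a)] $-\log|x|_w\le\nu_w(Q)$;
\item[(b)] $\log^+|\partial_ix|_w\ll_k c_w+\ell_w+\log^+|Q|_w^{-1}$ for $0\le i\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $s=\exp(-c_w\deg Q)$. The polynomial $\Phi_Q$ maps $B_w(s)$ into $B_w(1)$, so its coefficient of $x^{q^l}$ has absolute value at most $s^{-q^l}$. If $|x|_w<s$, the equation $\Phi_Q(x)=0$ gives $|Qx|_w\le(|x|_w/s)^2$. So in all cases $|x|_w\ge\min\{1,|Q|_w\}s^2$.

(b) The case $i=0$ follows from \eqref{local height}. In general,
\begin{equation}
\label{Leibniz}
\partial_i(\Phi_t(x))=\sum_{l=0}^r\ \sum_{i'+q^li''=i}\partial_{i'}(a_l)\,(\partial_{i''}x)^{q^l}.
\end{equation}
For $i\ge1$, the only term with $i''=i$ is $t\partial_ix$. By induction and Lemma~\ref{derivatives}(b), we have $|\partial_i(\Phi_t(x))-t\partial_ix|_w\le L$ on $\Phi[Q]$, where $\log^+L$ satisfies the bound in (b). If $|t|_w>1$, we choose $x\in\Phi[Q]$ maximizing $|\partial_ix|_w$ and find $|\partial_ix|_w\le L$. If $|t|_w\le1$, then $|\partial_i(\Phi_a(x))-a\partial_ix|_w\le L$ for all $a\in A$, so $|Q\partial_ix|_w\le L$.
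\end{proof}

In particular, if $w$ is good and $|Q|_w=1$, then the points of $\Phi[Q]$ have distinct reductions at $w$, and so they are fixed by $I_w$.

\subsection{Differential equations for torsion points}
Let $\cR=\Kbar\{\tau\}$, where $\tau b=b^q\tau$. Let $\cN_k$ be the free left $\cR$-module with basis $\partial_0,\dots,\partial_k$. The \emph{degree} of $P\in\cN_k$ is its degree in $\tau$. Each $P$ defines an $\Fq$-linear map $\Ksep\to\Kbar$, with $(\tau^l\partial_i)(x)=(\partial_ix)^{q^l}$.

\begin{prop}
\label{operator}
Let $V\subset\Ksep$ be an $A$-submodule with $q^n$ elements, let $\gamma$ be a torsion point, and let $\beta\in K$ be nontorsion. In each of the following cases there is $P\in\cN_k$ of degree at most $m$ with $P(V)=0$ and $P(\beta-\gamma)\ne0$.
\begin{itemize}
\item[(a)] $k=sp^e$ for some integer $s\ge1$, and $m=n/(s+1)+rk$.
\item[(b)] $k=1$, $m=(n+r)/2$, and $\beta,a_0,\dots,a_r$ do not all lie in $K^p$.
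\end{itemize}
\end{prop}

\begin{proof}
Write $\cN=\cN_k$ and $\cM=\cR\partial_0$. Formula \eqref{Leibniz} defines an $\cR$-linear map $T:\cN\to\cN$ with $(TP)(x)=P(\Phi_t(x))$. It preserves $\cM$ and raises degrees by at most $r$. The annihilator $\cI\subset\cN$ of $V$ is a $T$-stable submodule. The module $\cI\cap\cM$ is generated by the additive polynomial $\prod_{y\in V}(x-y)$, which has degree $n$ in $\tau$. As $\cN/\cI$ embeds in $\mathrm{Hom}_{\Fq}(V,\Kbar)$, we get $\dim_{\Kbar}\cN/\cI=n$. Since $\beta-\gamma\notin V$, every basis of $\cI$ has a member which does not vanish at $\beta-\gamma$.

Because $\Kbar$ is perfect, an element $P$ of degree $d$ equals $\tau^d\overline P$ plus terms of lower degree, with $\overline P\in\bigoplus_i\Kbar\partial_i$. Call $P_0,\dots,P_k$ \emph{reduced} if the $\overline P_i$ are linearly independent. In that case
\begin{equation}
\label{degrees}
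\deg\sum_i g_iP_i=\max_i(\deg g_i+\deg P_i)\qquad(g_i\in\cR).
\end{equation}
Counting dimensions in large degree, we see that a reduced family generates a submodule of codimension $\sum\deg P_i$.

The module $\cI$ is free of rank $k+1$. Choose a basis $P_0,\dots,P_k$ of $\cI$ whose degrees $n_0\le\dots\le n_k$ have minimal sum. It is reduced, since a relation among the $\overline P_i$ would allow us to lower one of the degrees. So $\sum n_i=n$.

Call $j\ge1$ a \emph{gap} if $n_j>n_{j-1}+r$. For a gap $j$, the module $\cI'=\bigoplus_{i<j}\cR P_i$ is $T$-stable by \eqref{degrees}. We claim that
\begin{equation}
\label{no polynomial}
\cI'\cap\cM=0.
\end{equation}
The family $P_0,\dots,P_{j-1},\overline P_j,\dots,\overline P_k$ is reduced, so $\cN/\cI'$ has a free submodule of codimension $\sum_{i<j}n_i<n$. If \eqref{no polynomial} failed, then $\cM/(\cI'\cap\cM)$ would be a submodule of $\cN/\cI'$ of finite dimension at least $n$. It would meet the free submodule trivially, which is impossible.

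(a) We show that every gap $j$ satisfies $k+1-j\ge s+1$. Let $\cI''$ be the set of $P\in\cN$ such that $\tau^lP\in\cI'$ for some $l$. It is a $T$-stable free submodule of rank at least $j$, with $\cI''\cap\cM=0$ and $\cI''\cap\tau\cN=\tau\cI''$. So its image $U$ in $\cN/\tau\cN$ is a $T$-stable subspace of dimension at least $j$.

Suppose $\partial_0\in U$, say $\partial_0+P'\in\cI''$ with $P'\in\tau\cN$. For $i\ge1$, the element $(T-t^{q^l})\tau^l\partial_i$ is a linear combination of terms $\tau^{l'}\partial_{i'}$ with $l'\ge l$ and $i'<i$. Hence $F(T)P'\in\tau\cM$ for some product $F(T)$ of factors $T-t^{q^l}$ with $l\ge1$. Then $F(T)(\partial_0+P')$ lies in $\cI''\cap\cM$ and is congruent to $F(t)\partial_0\ne0$ modulo $\tau\cM$. This is a contradiction, so $\partial_0\notin U$.

On $\cN/\tau\cN$, the map $T-t$ sends $\partial_i$ to $\partial_{i-p^e}$ (and to $0$ if $i<p^e$). So it is nilpotent, and $(T-t)^s\partial_k=\partial_0\notin U$. Therefore $U$ has codimension at least $s+1$, as required.

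Let $j$ be the last gap, or $j=0$ if there is none. Then $n_j\le n/(k+1-j)\le n/(s+1)$ and $n_k\le n_j+rk$. This proves (a).

(b) If there is no gap, then $n_1\le(n+r)/2$ and we are done. Otherwise $\cR P_0$ is $T$-stable, and by \eqref{no polynomial} we have $P_0=g_1\partial_1+g_0\partial_0$ with $g_1\ne0$. We have $T\partial_1=t\partial_1+\Phi'\partial_0$, where $\Phi'=\sum\partial_1(a_i)\tau^i$ has degree less than $r$.

Write $TP_0=gP_0$ with $g\in\cR$. Then $g_1t=gg_1$, which forces $g$ to be a constant and $g_1$ to be a monomial. After scaling, $g_1=\tau^l$ and $g=t^{q^l}$, and so
$$\tau^l\Phi'+g_0\Phi_t=t^{q^l}g_0 .$$
If $g_0\ne0$, comparing the lowest terms shows that $\deg g_0\ge l$. Then $g_0\Phi_t$ has larger degree than the other two terms, which is absurd. So $g_0=0$ and $\Phi'=0$. Thus all $a_i$ lie in $K^p$, and hence $\beta\notin K^p$. Also $\partial_1\circ\Phi_a=a\partial_1$ for all $a\in A$, so $\partial_1\gamma=0$. Therefore $P_0(\beta-\gamma)=(\partial_1\beta)^{q^l}\ne0$, while $\deg P_0\le n/2$.
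\end{proof}

\subsection{Lower bounds for heights and degrees}
Let $M=\#\GL_{2r}(\Fq)$. The image of $I_w$ in the automorphism group of $\Phi[t^2]$ has a unique Sylow $p$-subgroup; let $I'_w\subset I_w$ be its preimage. We call $x\in\Ksep$ \emph{moderate at} $w$ if it is fixed by $I'_w$. The moderate points form a field containing $K$. This field is tame at $w$, with ramification index at most $M$.

\begin{prop}
\label{key}
There are constants $\delta>0$ and $n_0\ge1$, depending only on $K$ and $r$, with the following property. Let $x$ be either a nontorsion point of $K$ with $\hhat(x)\le\delta H$, or a torsion point whose order $Q$ satisfies $n_0\le\deg Q\le\delta H$. Let $\cE$ be the set of places which are infinite or at which $x$ is not moderate. Then $\wt(\cE)>\delta H$.
\end{prop}

\begin{proof}
Let $j$ be a large integer, and let $n_0$ and $1/\delta$ be sufficiently large in terms of $j$. The implied constants below do not depend on $j$, $n_0$ or $\delta$. Assume $\wt(\cE)\le\delta H$. Since $\cE$ contains the infinite places, we have $1\le\delta H$.

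\smallskip
{\bf Step 1.} We show that
\begin{equation}
\label{conductor}
\sum_{v\text{ bad}}\deg v\ll q^{-j}H .
\end{equation}
Call a finite bad place \emph{shallow} if $2c_vq^{-j}<\deg v/(Mq^r)$. The other bad places contribute $O(q^{-j}H)$ to \eqref{conductor}. So it suffices to show that the shallow places have weight $O(q^{-j}H)$.

After discarding a set of weight at most $(\delta+\sqrt\delta)H$, we consider a shallow place $w\notin\cE$ with $\hhat_w(x)\le\sqrt\delta\,c_w$. Put
$$s=\max_{1\le i\le r}\frac{\log|a_i|_w}{q^i-1}\in[c_w/q^r,c_w],\qquad B[z]=B_w(\exp(z-s)).$$
Then $B[0]$ is an $A$-submodule of $\Kbar$ contained in $B_w(\varrho_w)$, and $\Phi_t(B[z])\supset B[qz]$ for $z\ge0$. Take $z=2c_wq^{-j}$, so that $\Phi_{t^j}(B[z])\supset B_w(\exp c_w)$. As $\delta$ is small, \eqref{local height} shows that $\Phi_a(x)\in\Phi[t^j]+B[z]$ whenever $\deg a\le rj$. By the pigeonhole principle, $\Phi_a(x)\in B[z]$ for some nonzero such $a$.

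The point $\Phi_a(x)$ is moderate at $w$. So if $\log|\Phi_a(x)|_w+s$ were positive, it would be at least $\deg w/(Mq^r)>z$. Hence $\Phi_a(x)\in B[0]$.

Let $a_*$ be the product of all monic polynomials of degree at most $rj$. The group $\{\Phi_{ba_*}(x):\deg b<2j\}$ has $q^{2j}$ elements and does not depend on $w$. It lies in $B[0]$, so it is sparse at $w$. Now \eqref{sparse} gives the required bound.

\smallskip
{\bf Step 2.} Apply \eqref{energy}, with the present $j$, to $X=\{\Phi_a(x):\deg a\le 2j+r\}$. It shows that the mean of $\int\mu_w(z)$ over $z\in X\setminus\{0\}$ is $O(q^{-j}H)$. Averaging over the nonzero $a$ of degree less than $2j$, we find a point $y=\Phi_a(x)$ such that
\begin{equation}
\label{few zeros}
z\neq0\ \text{ and }\ \int\mu_w(z)\ll q^{-j}H\quad\text{for all }z=\Phi_b(y)\text{ with }b\ne0,\ \deg b\le r+1 .
\end{equation}
Let $k=p^e$. We claim that these points $z$ satisfy
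\begin{equation}
\label{log derivative}
h(\partial_iz/z)\ll q^{-j}H\qquad(0\le i\le k).
\end{equation}
We bound $\log^+|\partial_iz/z|_w$ in three cases.
\begin{itemize}
\item If $w$ is bad and $x$ is moderate at $w$, it is $O(\ell_w+\deg w)$ by Lemma~\ref{derivatives}(a).
\item If $w$ is good and $x\in K$, it is $O(\ell_w+\hhat_w(z)+\mu_w(z))$. Indeed, if $|z|_w=1$ we use Lemma~\ref{derivatives}(b). Otherwise $\deg w\le\hhat_w(z)+\mu_w(z)$, and we use Lemma~\ref{derivatives}(a).
\item In the remaining cases $x$ is torsion, and $w$ is good or lies in $\cE$. By Lemma~\ref{torsion local}(b) we get the bound $O(jc_w+\ell_w+\log^+|Q|_w^{-1}+\mu_w(z))$.
\end{itemize}
We integrate, and we use \eqref{conductor}, \eqref{few zeros} and the fact that $1$, $\wt(\cE)$, $\hhat(x)$ and (in the torsion case) $\deg Q$ are at most $\delta H$. This gives \eqref{log derivative}.

\smallskip
{\bf Step 3.} We argue as in the proof of the Mason--Stothers theorem. Put $z_i=\Phi_{t^i}(y)$ and $\zeta_i=z_i/z_0$ for $0\le i\le r+1$, and put $\alpha_l=a_lz_0^{q^l-1}$. Then
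$$\zeta_{i+1}=\sum_{l=0}^r\alpha_l\zeta_i^{q^l}\qquad(0\le i\le r).$$
The $\zeta_i$ are linearly independent over $\Fq$, so the Moore determinant of this system is nonzero. Hence each $\alpha_l$ is a rational function of the $\zeta_i$, of bounded degree and with coefficients in $\Fq$.

Let $\Lambda(z)=\cD(z)/z$ modulo $Y^{k+1}$. If all $\Lambda(z_i)$ were equal, then $\cD$ would fix each $\zeta_i$ modulo $Y^{k+1}$, and so it would fix $\alpha_0=t$. But $\cD(t)=t+Y^k$. So the $\Lambda(z_i)$ take at least two values.

Suppose $\Lambda(z_i)\ne\Lambda(z_l)$, and let $z=z_i-z_l$. Then
$$z_i\bigl(\Lambda(z)-\Lambda(z_i)\bigr)=z_l\bigl(\Lambda(z)-\Lambda(z_l)\bigr).$$
We look at a coefficient in which $\Lambda(z_i)$ and $\Lambda(z_l)$ differ. Both sides have a nonzero coefficient there, so \eqref{log derivative} gives $h(z_i/z_l)\ll q^{-j}H$. Passing through a third index when necessary, we get $h(\zeta_i)\ll q^{-j}H$ for all $i$. The same bound follows for the $\alpha_l$, then for $z_0$ (because $\alpha_r=z_0^{q^r-1}$), and then for the $a_l$. So $H\le\sum_l h(a_l)\ll q^{-j}H$, which is false for large $j$.
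\end{proof}

\begin{prop}
\label{lower bounds}
{\rm(a)} If $\beta\in K$ is nontorsion, then $\hhat(\beta)\gg H$.

{\rm(b)} If $\gamma$ is a torsion point of order $Q$ and degree $D$, then $\deg Q\ll\log2D$.
\end{prop}

\begin{proof}
Let $\delta$ and $n_0$ be as in Proposition~\ref{key}.

(a) Let $n$ be large, and suppose $\hhat(\beta)\le\delta'H$, where $\delta'\le\delta$ is small in terms of $n$. By Proposition~\ref{key}, some infinite place $v$ has $c_v\gg H$. By Lemma~\ref{cover}, the group $\{\Phi_a(\beta):\deg a<n\}\cap B_v(\varrho_v)$ has at least $q^{n-2r}$ elements. It is sparse at every place $(v,\sigma)$. So \eqref{sparse} gives $1\ll q^{-n/2}+q^{rn}\delta'$, a contradiction.

(b) We may assume $\deg Q>n_0$.

\smallskip
{\bf Case 1.} Assume that $\deg Q>\delta H$, or that the infinite places have weight greater than $\delta H/2$.

Then some infinite place $v$ has $c_v\gg H/\deg Q$. By Lemma~\ref{cover}, the group $A\gamma\cap B_v(\varrho_v)$ has at least $q^{\deg Q-2r}$ elements. It is sparse at $(v,\sigma)$ whenever $\sigma\gamma=\gamma$. By \eqref{sparse}, $c_v/D\ll Hq^{-\deg Q/2}$. Hence $q^{\deg Q/2}\ll D\deg Q$, which suffices.

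\smallskip
{\bf Case 2.} Assume we are not in Case 1.

For bad $w$, let $R_w\mid Q$ be the monic generator of the ideal of those $a$ for which $\Phi_a(\gamma)$ is moderate at $w$. Suppose $\fp^b$ exactly divides $R_w$, with $b\ge1$. For $\sigma\in I'_w$, the order of $\sigma\gamma-\gamma$ is divisible by $\fp^b$ unless $\sigma$ fixes $\Phi_{R_w/\fp}(\gamma)$. These exceptional $\sigma$ form a proper subgroup. By averaging, there is $\sigma\in I'_w$ for which the order of $\sigma\gamma-\gamma$ has degree at least $\frac12\deg R_w$.

The group $X=A(\sigma\gamma-\gamma)$ is sparse at $w$. Indeed, by Lemma~\ref{cover}, the finite $\Fq$-vector space $Z=(\Phi[t^2]+B_w(1))/B_w(1)$ is nonzero and contains the image of every torsion point. The element $\sigma$ acts on $Z$ with $p$-power order, so $(\sigma-1)Z\ne Z$. The image of $X$ lies in $(\sigma-1)Z$.

There are at most $D$ possibilities for $X$. So by \eqref{sparse}, the places with $\deg R_w\ge2n$ have weight $O(DHq^{-n/2})$. Fix $n\ll\log2D$ for which this weight is at most $\delta H/4$, and let $\cW$ be the set of the remaining bad places.

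For a nonconstant divisor $Q_1=\prod\fp^{b_\fp}$ of $Q$, put $\cW_\fp=\{w\in\cW:\fp^{b_\fp}\mid R_w\}$. Then
$$\sum_{\fp\mid Q_1} b_\fp\deg\fp\cdot\wt(\cW_\fp)\le2nH,$$
so some $\fp\mid Q_1$ has $\wt(\cW_\fp)\le2nH/\deg Q_1$. For $w\in\cW\setminus\cW_\fp$, the relation $R_w\mid Q_1$ implies $R_w\mid Q_1/\fp$.

Starting from $Q_1=Q$, we remove primes in this way until $\deg(Q/Q_1)\ge n_0$. This takes at most $n_0$ steps. The point $x=\Phi_{Q_1}(\gamma)$ has order $Q/Q_1$, and it is moderate wherever $R_w\mid Q_1$. Proposition~\ref{key} yields
$$\delta<\frac\delta2+\frac\delta4+\frac{2nn_0}{\deg Q-n_0},$$
and so $\deg Q\ll\log2D$.
\end{proof}

\subsection{The action of the Galois group}
The next result is needed only for Theorem~\ref{sharp}. We say that we are in the \emph{good case} if $K/\Fq(t)$ is separable and all finite places are good.

\begin{prop}
\label{dense}
Let $\gamma\ne0$ be a torsion point of order $Q$. There is an $A$-submodule $V\subset\Phi[Q]$ with
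$$\#V\gg_\Phi q^{\deg Q},\qquad\#\bigl(\OO(\gamma)\cap(\gamma+V)\bigr)\gg_\Phi\#V\cdot(\deg Q)^{-2r^2}.$$
In the good case, the implied constants depend only on $K$ and $r$.
\end{prop}

\begin{proof}
There are at most $q^i/i$ primes of degree $i$, and $1-y\ge4^{-y}$ on $[0,\frac12]$. Hence
\begin{equation}
\label{Mertens}
\prod_{\fp\mid Q}(1-q^{-\deg\fp})\gg(\deg Q)^{-2}.
\end{equation}
Let $T_\fp$ be the $\fp$-adic Tate module of $\Phi$, and let $\cC$ be the centralizer of $\End_{\Kbar}(\Phi)$ in $\prod_\fp\End_{A_\fp}(T_\fp)$. Pink and R\"utsche \cite[Theorem~0.2]{PR} proved that the open subgroup of $G$ fixing $\End_{\Kbar}(\Phi)$ maps onto an open subgroup of $\cC^\times$.

Take $V=\cC\gamma\supset A\gamma$. Then $\#(\OO(\gamma)\cap V)\gg_\Phi\#(\cC^\times\gamma)$. The ratio $\#(\cC^\times\gamma)/\#V$ is at least the proportion of units in $\cC/Q\cC$. Each $\cC/\fp\cC$ is an $A/\fp$-algebra of dimension at most $r^2$, so by Wedderburn's theorem its proportion of units is at least $(1-q^{-\deg\fp})^{r^2}$. With \eqref{Mertens}, this proves the first assertion.

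In the good case we use inertia groups instead. Let $w$ lie over $\fp$, let $\ord_w$ extend the normalized valuation of $K$, and put $e_w=\ord_w(\fp)$. Let $x^\lambda$ be the lowest monomial in the reduction of $\Phi_\fp$. The module $U_j=\{x\in\Phi[\fp^j]:|x|_w<1\}$ has $\lambda^j$ elements. Since $U_1\ne0$, we have $q^{\deg\fp}\le\lambda\le q^{r\deg\fp}$.

The group $I_w$ fixes the torsion points of order prime to $\fp$. Let $j\le\ord_\fp Q$ be the least $i\ge0$ for which $y_i=\Phi_{\fp^i}(\gamma)$ is fixed by $I_w$. Then $I_w\gamma\subset\gamma+U_j$. We claim that
\begin{equation}
\label{inertia}
\#(I_w\gamma)\ge\lambda^{j-e_w},\qquad\text{and}\quad\#(I_w\gamma)\ge\lambda^j(1-\lambda^{-1})\ \text{ if }e_w=1 .
\end{equation}

We may assume $j\ge e_w$. For $i<j$, let $\theta_i$ be the supremum of $\ord_w(y_i-z)$ over all $z\in\Ksep$ fixed by $I_w$. Such points $z$ represent every residue class, so $\theta_i\ge1/\#(I_wy_i)>0$. The shape of $\Phi_\fp$ gives $\theta_{i+1}\ge\min\{\theta_i+1,\lambda\theta_i\}$. Hence $\theta_{i+1}\le m$ implies $\theta_i\le m-1$ for $m\ge2$, and $\theta_{i+1}\le1$ implies $\theta_i\le\theta_{i+1}/\lambda$.

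For some $\sigma\in I_w$, the point $\sigma y_{j-1}-y_{j-1}$ is a nonzero element of $U_1$, and its valuation is an upper bound for $\theta_{j-1}$. By the Newton polygon of $\Phi_\fp$, this valuation is at most $e_w$, and it equals $1/(\lambda-1)$ if $e_w=1$. Descending to $\theta_0$, we obtain \eqref{inertia}.

For each $\fp\mid Q$ choose $w$ over $\fp$ for which $j=j_\fp$ is maximal. Let $V$ be the direct sum of the corresponding modules $U_j$. Each chosen inertia group moves only one primary component of $\gamma$, so $\OO(\gamma)$ contains $\gamma+\sum_\fp(I_w\gamma-\gamma)$. Only finitely many places of $K$ have $e_w>1$. So \eqref{Mertens} and \eqref{inertia} give the second inequality of the proposition. Also $\#V\ge q^{\deg R}$, where $R=\prod\fp^{j_\fp}$. It remains to prove that $\deg(Q/R)\ll1$. For this we use determinant characters, as Serre does in \cite{Serre}.

The point $\Phi_R(\gamma)$ has order $Q/R$ and is unramified at every finite place. Let $\fp\mid Q/R$, and let $W$ be the $\fp$-primary part of the module generated by its conjugates. Write $W\simeq\bigoplus_{i=1}^rA/\fp^{b_i}$, with $\ord_\fp(Q/R)=b_1\ge\dots\ge b_r\ge b_{r+1}=0$. Choose $m$ with $b=b_m-b_{m+1}\ge b_1/r$. Then $W'=\fp^{b_{m+1}}W/\fp^{b_m}W$ is free of rank $m$ over $A/\fp^b$, and it is a quotient of a $G$-stable lattice $T'\subset T_\fp$. Let $\chi$ be the character of $G$ on $\bigwedge^mW'$.

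At an infinite place, the decomposition group acts on the torsion through its action on the period lattice, and so through a finite subgroup of $\GL_r(A)$ (see \cite[\S4.6]{Goss}). Elements of finite order in $\GL_r(A)$ have bounded order, because their eigenvalues have degree at most $r$ over $\Fq$. So a bounded power of $\chi$ is unramified everywhere and is trivial on the decomposition groups at infinity. By class field theory it factors through the finite class group of the integral closure of $A$ in $K$. Thus $\chi^L=1$ for some positive integer $L=L(K,r)$.

Fix a finite place $v_0$, and suppose that it does not lie over $\fp$. The characteristic polynomial on $T_\fp$ of a Frobenius element $F$ at $v_0$ has coefficients in $A$ and is independent of $\fp$. Its roots $\pi_1,\dots,\pi_r$ satisfy $|\pi_i|_\infty=|t|_\infty^{\deg v_0/r}$ (see \cite[\S4.12]{Goss}). So the determinant of $F^L-1$ on $\bigwedge^mT'$, which is
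$$\Delta_m=\prod_{i_1<\dots<i_m}\bigl((\pi_{i_1}\cdots\pi_{i_m})^L-1\bigr),$$
is a nonzero element of $A$ of bounded degree, independent of $\fp$. Since $F^L-1$ kills the quotient $\bigwedge^mW'\simeq A/\fp^b$, we have $\fp^b\mid\Delta_m$. Hence, apart from the power of the prime below $v_0$, the polynomial $Q/R$ divides $(\Delta_1\cdots\Delta_r)^r$. Using two places $v_0$ over distinct primes, we conclude that $\deg(Q/R)\ll1$.
\end{proof}

\section{Ih's Conjecture for Drinfeld modules}
\label{main}

Fix a nontorsion point $\beta\in K$. For a torsion point $\gamma\ne0$ of order $Q$, let $\Pi(\gamma)$ be the set of good places $v\in\Omega_K$ such that $|Q|_v=1$ and $|\beta-x|_v<1$ for some $x\in\OO(\gamma)$. Theorems~\ref{uniform} and~\ref{sharp} both follow from an estimate for the size of this set.

\begin{thm}
\label{primitive}
Let $\gamma\ne0$ be a torsion point of degree $D$.
\begin{itemize}
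\item[(a)] There is an integer $k=k(K,r)$ such that $k\deg\Pi(\gamma)\ge D\hhat(\beta)\bigl(1-O(D^{-1/3})\bigr)$.
\item[(b)] If $\beta,a_0,\dots,a_r$ do not all lie in $K^p$, then
$$\deg\Pi(\gamma)=D\hhat(\beta)\bigl(1+O_\Phi(D^{-1/(3r)})\bigr).$$
In the good case, the implied constant depends only on $K$ and $r$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{uniform}]
If $\gamma$ is $S$-integral with respect to $\beta$, then $\Pi(\gamma)\subset S$. Suppose that $v\in\Pi(\gamma_1)\cap\Pi(\gamma_2)$, where $\gamma_i$ has order $Q_i$. Then some conjugates of $\gamma_1$ and $\gamma_2$ have the same reduction at $v$. They are equal, by Lemma~\ref{torsion local}(a) applied to $Q_1Q_2$. So distinct orbits give disjoint sets $\Pi(\gamma)$.

By Theorem~\ref{primitive}(a), there is $D_0=D_0(K,r)$ such that $\deg\Pi(\gamma)\ge D\hhat(\beta)/(2k)>0$ whenever $D\ge D_0$. Hence there are at most $\#S$ orbits of $S$-integral torsion points of degree at least $D_0$, and they contain at most $2k\deg S/\hhat(\beta)$ points in total. By Proposition~\ref{lower bounds}(b), the number of torsion points of degree less than $D_0$ is bounded in terms of $K$, $r$ and $D_0$.
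\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The field $K^{p^f}$ contains $\Fq(t)$, and $f\le e$. Replacing $K$ by $K^{p^f}$ preserves the places, their degrees and $N(\Phi,\beta,S)$, and it divides $\hhat(\beta)$ by $p^f$. So we may assume $f=0$. By Theorem~\ref{primitive}(b), we have $\deg\Pi(\gamma)\ge D\hhat(\beta)/(1+\epsilon)$ for $D\ge D_0$, where $D_0$ has the dependence claimed for $C'$. The upper bound now follows as in the previous proof.

Let $S_n$ consist of the bad places and the zeros of $\Phi_{t^n}(\beta)$. Since $\Phi_{t^n}(\beta)=\prod_{x\in\Phi[t^n]}(\beta-x)$, all $q^{rn}$ points of $\Phi[t^n]$ are $S_n$-integral with respect to $\beta$. Moreover,
$$\deg S_n\le H+h(\Phi_{t^n}(\beta))\le2H+q^{rn}\hhat(\beta),$$
and $\deg S_n\to\infty$ by Theorem~\ref{uniform}. Together with the upper bound, this gives the value of the limit superior.
\end{proof}

It remains to prove Theorems~\ref{rate} and~\ref{primitive}. Fix a torsion point $\gamma\ne0$ of order $Q$ and degree $D$, and write $\OO=\OO(\gamma)$ and $\nu_w=\nu_w(Q)$. We freely use the bounds $1\le H\ll\hhat(\beta)$ and $\deg Q\ll\log2D$ from Proposition~\ref{lower bounds}. In Subsection~\ref{small} take $j=\lceil\log_q2D\rceil$, and put
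$$m_v=\max_{x\in\OO}\mu_v(\beta-x).$$
We first show that at each place only the conjugate nearest to $\beta$ matters (compare \cite{Yap}).

\begin{prop}
\label{nearest}
We have
$$\sum_{v\in\Omega_K}\Bigl|\sum_{x\in\OO}\log|\beta-x|_v-D\hhat_v(\beta)+m_v\Bigr|\ll H\sqrt D\log2D .$$
\end{prop}

\begin{proof}
Put $E_v=\sum_{x,y\in\OO}\kappa_v(x-y)$ and $F_v=\sum_{x\ne y\in\OO}\mu_v(x-y)$. As $\OO$ is $G$-stable, \eqref{energy} gives $\sum_v(E_v+F_v)\le(j+2)DH$. Let $\mu_1\ge\dots\ge\mu_D$ be the numbers $\mu_v(\beta-x)$ for $x\in\OO$, so that $\mu_1=m_v$. Since $\hhat_v(\beta-x)=\hhat_v(\beta)$, formula \eqref{kappa mu} shows that the term indexed by $v$ is at most
\begin{equation}
\label{three}
D\eta_v+\Bigl|\sum_{x\in\OO}\kappa_v(\beta-x)\Bigr|+\sum_{i\ge2}\mu_i .
\end{equation}
The first summand is at most $c_v$. The second is at most $\sqrt{(j+1)c_vE_v}$, by Lemma~\ref{positive} and the Cauchy--Schwarz inequality.

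For the third we may assume $D\ge2$. We have $\mu_v(x-y)\ge\min\{\mu_v(\beta-x),\mu_v(\beta-y)\}$. So $\mu_2\le\nu_v$ by Lemma~\ref{torsion local}(a), and
$$\Bigl(\sum_{i\ge2}\mu_i\Bigr)^2\le\mu_2\sum_{i,l\ge2}\min\{\mu_i,\mu_l\}\le\mu_2\sum_{i\ne l}\min\{\mu_i,\mu_l\}\le\nu_vF_v .$$
In the middle step, the pair $(i,i)$ is replaced by $(1,i)$. We now sum \eqref{three} over $v$ and apply the Cauchy--Schwarz inequality, using $\sum_v\nu_v\le3H\deg Q$.
\end{proof}

Next we turn the operators of Proposition~\ref{operator} into bounds for multiplicities.

\begin{prop}
\label{multiplicity}
Let $V\subset\Phi[Q]$ be a submodule. Suppose that some $P\in\cN_k$ of degree at most $m$ vanishes on $V$ but not at $\beta-\gamma$. Then
$$\int\max_{x\in\gamma+V}\bigl(-\log|\beta-x|_w-k\deg w\bigr)^+\ll_k q^m(\deg Q)^2\,\hhat(\beta).$$
\end{prop}

\begin{proof}
Let $J(y)$ be the vector with entries $(\partial_iy)^{q^l}$, for $0\le i\le k$ and $0\le l\le m$. It is $\Fq$-linear in $y$. We write $\|\cdot\|_w$ for the maximum norm. By Lemmas~\ref{torsion local}(b) and~\ref{derivatives}(b),
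\begin{equation}
\label{jet height}
\int\log^+\|J(y)\|_w\ll_kq^m\deg Q\cdot\hhat(\beta)\qquad\text{for }y\in\Phi[Q]\text{ and for }y=\beta .
\end{equation}
Choose $y_1,\dots,y_n\in V$ such that the $J(y_i)$ form a basis of the $\Kbar$-span of $J(V)$. Then $n\le r\deg Q$. Put $\omega=J(y_1)\wedge\dots\wedge J(y_n)$. The vector $\omega'=\omega\wedge J(\beta-x)$ is the same for all $x\in\gamma+V$, and it is nonzero because of $P$. Let
$$L_w=\max_{x\in\gamma+V}\bigl(-\log\|J(\beta-x)\|_w\bigr).$$
Then $L_w\le\log\|\omega\|_w-\log\|\omega'\|_w$, and $\int\log\|\omega'\|_w\ge0$ by the product formula. Also $L_w^+\le L_w+\log^+\|J(\beta-\gamma)\|_w$. So \eqref{jet height} gives $\int L_w^+\ll_kq^m(\deg Q)^2\hhat(\beta)$.

Let $x\in\gamma+V$, and suppose $-\log|\beta-x|_w>\nu_w$. For $\sigma\in I_w$ we have $|\sigma x-x|_w\le|\beta-x|_w$, so $\sigma x=x$ by Lemma~\ref{torsion local}(a). Thus Lemma~\ref{derivatives}(a) applies to $\beta-x$, and it gives $-\log|\beta-x|_w-k(\ell_w+\deg w)\le L_w^+$. Hence the integrand in the statement is always at most $L_w^++k\ell_w+\nu_w$, and the result follows.
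\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
Choose $s=s(K,r)\ge1$ such that $r\deg Q/(s+1)\le\frac14\log_q2D$, and let $k=sp^e$. Propositions~\ref{operator}(a) and~\ref{multiplicity}, with $V=\Phi[Q]$, give
\begin{equation}
\label{excess}
\sum_{v\in\Omega_K}(m_v-k\deg v)^+\ll D^{1/4}(\log2D)^2\,\hhat(\beta)\ll\sqrt D\,\hhat(\beta).
\end{equation}
So $\sum_{v\in S}m_v\ll\deg S+\sqrt D\,\hhat(\beta)$, and we conclude by Proposition~\ref{nearest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primitive}]
Proposition~\ref{nearest} and the product formula give
$$\sum_{v\in\Omega_K}m_v=D\hhat(\beta)+O(H\sqrt D\log2D).$$
If $m_v>0$ and $v\notin\Pi(\gamma)$, then $v$ is bad or $|Q|_v<1$. Such places have total degree $O(H+\deg Q)$. So \eqref{excess} yields
\begin{equation}
\label{total}
\sum_{v\in\Pi(\gamma)}m_v=D\hhat(\beta)\bigl(1+O(D^{-1/3})\bigr).
\end{equation}
Part (a) follows from \eqref{total} and \eqref{excess}.

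For (b), let $\cW$ be the set of good places $w$ with $|Q|_w=1$. For $x\in\OO$ put
$$E=\int_\cW\bigl(-\log|\beta-x|_w-\deg w\bigr)^+ .$$
By the invariance of Haar measure, $E$ does not depend on $x$. At each $w\in\cW$, at most one point $x\in\Phi[Q]$ satisfies $|\beta-x|_w<1$. That point is unramified at $w$, so $-\log|\beta-x|_w\ge\deg w$. Summing over $x\in\OO$, we get
$$DE=\sum_{v\in\Pi(\gamma)}(m_v-\deg v).$$
Now let $V$ be as in Proposition~\ref{dense}, and sum only over $x\in\OO\cap(\gamma+V)$. By Propositions~\ref{operator}(b) and~\ref{multiplicity},
$$\#\bigl(\OO\cap(\gamma+V)\bigr)\cdot E\ll\sqrt{\#V}\,(\deg Q)^2\,\hhat(\beta).$$
Since $D\le q^{r\deg Q}$, it follows that
$$E\ll_\Phi q^{-\deg Q/2}(\deg Q)^{2r^2+2}\,\hhat(\beta)\ll D^{-1/(3r)}\,\hhat(\beta),$$
with no dependence on $\Phi$ in the good case. Together with \eqref{total}, this proves (b).
\end{proof}

\begin{remark}
\label{nonmonic}
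Let $\Psi$ be any Drinfeld module of generic characteristic and rank $r$ over $K$. Enlarge $S$ so that the leading coefficient $b$ of $\Psi_t$ is an $S$-unit, and choose $\xi$ with $\xi^{q^r-1}=b$. Then $\xi\Psi_t(x/\xi)$ is in normal form over $K(\xi)$, and multiplication by $\xi$ preserves integrality outside the places above $S$. The $S$-units are finitely generated, so only finitely many fields $K(\xi)$ arise. By Theorem~\ref{uniform}, the number $N(\Psi,\beta,S)$ is then bounded in terms of $K$, $r$ and $S$ alone.
\end{remark}

\begin{remark}
We expect that $C'$ in Theorem~\ref{sharp} can always be taken independent of $\Phi$, but we have proved this only in the good case. The dependence on $\Phi$ enters only through Proposition~\ref{dense}.
\end{remark}

\end{document}
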